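\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\bf A Sharp Threshold for the Binary Order\\ in the Lorenz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the order of orbit creation in the Lorenz map
$x\mapsto{\rm sgn}(x)(a|x|^\nu-1)$ with saddle index $0<\nu<1$. Let
$\nu_*\approx0.244$ be the root of $(1+1/\nu)^\nu=1+2\nu$. For $\nu\ge\nu_*$,
every orbit whose associated fraction is below $7/12$ is created once, is never
destroyed, and appears in the binary order of the piecewise linear model. The
topological entropy is monotone in $a$ above $\log\sqrt2$. Neither $\nu_*$ nor
$7/12$ can be improved. For some indices arbitrarily close below $\nu_*$, the
entropy oscillates infinitely often.

\section{Introduction}

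Symbolic dynamics tells which periodic orbits of an interval map force which
others. Whether a given family creates them in that order is a separate, analytic
question. L\'opez-Ruiz \cite{LR} considered the symmetric piecewise linear Lorenz
map. He attached a fraction $r$ to each binary word, found that orbits appear in
order of decreasing $r$ (the $L$-order), and related this order to the
$U$-sequence of unimodal maps \cite{MSS}.

The return map of a Lorenz flow has infinite slope at its discontinuity. Its normal
form is
\begin{equation}\label{F}
F(x)={\rm sgn}(x)\,(a|x|^\nu-1),\qquad x\in[-1,1],\quad 1<a\le2,
\end{equation}
where $\nu<1$ is the saddle index. The case $\nu=1$ is the map of \cite{LR},
restricted to its core and rescaled.

For exponents above one the question has a positive answer. Monotonicity for
$x^2+c$ is classical \cite{MT}, and Tsujii \cite{T} derived it from the sign of a
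sum along the critical orbit. Levin, Shen and van Strien \cite{LSS} extended this
approach to many families, among them piecewise affine Lorenz maps and Lorenz maps
with a flat critical point. Smania \cite{Sm} has proved monotonicity for
$|x|^\ell+c$ with any real $\ell>1$; see also \cite{BR}.

Exponents below one behave differently. Gilmore \cite{G} described both creation
and annihilation of orbits for the exponent $1/2$. The closest work is that of
Malkin and Safonov \cite{MS1,MS2}, who charted the entropy of (\ref{F}) and
indicated regions where it is monotone in $a$ and regions where it is not.

Here we find the exact index down to which the $L$-order survives. Let
$\nu_*\approx0.244$ be the root in $(0,1)$ of
\[
(1+1/\nu)^\nu=1+2\nu .
\]
For $\nu_*\le\nu<1$ we prove that all orbits with $r<7/12$ follow the $L$-order
(Theorem \ref{A}). These include every orbit of odd period $n\ge3$, and all but
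$O(2^{n/2})$ of the orbits of period $n$. We do not assume $F'>1$, which fails for
all $a$ when $\nu\le1/2$. For some indices arbitrarily close below $\nu_*$, we prove
that these orbits can be destroyed any number of times (Theorem \ref{B}). To our
knowledge both the monotonicity on this whole range and the threshold are new.

Section 2 fixes the nomenclature. Sections 3 and 4 treat $\nu\ge\nu_*$, and section
5 treats $\nu<\nu_*$. Section 6 passes to unimodal maps. All decimal constants in
the proofs are values of explicit elementary expressions.

\section{Sequences and Parameters: Nomenclature}

\noindent{\bf Sequences.} We code $x<0$ by $0$ and $x>0$ by $1$. Sequences are
ordered lexicographically and are also read as binary numbers. The shift is $\sigma$,
and a bar exchanges $0$ and $1$. The {\it kneading sequence} $\kappa=\kappa(a,\nu)$
is the limit of the itinerary of $x$ as $x\uparrow1$.

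We use standard kneading theory \cite{H,MT}. Itineraries are monotone in $x$, and
their one-sided limits form the set
\[
\Sigma_\kappa=\{\omega:\ \overline\kappa\le\sigma^n\omega\le\kappa
\mbox{ for all }n\ge0\}.
\]
The entropy $h$ of $F$ is that of $\Sigma_\kappa$, so it is a nondecreasing function
of $\kappa$. A sequence $\kappa$ is {\it admissible} if $\kappa\in\Sigma_\kappa$.

Let $w$ be a word of least period at least $2$. Let $M(w)$ be the largest shift of
$w^\infty$ or $\overline w^\infty$. The {\it associated fraction} of \cite{LR} is
the value of the smallest such shift that begins with $1$, namely
$r(w)=1-M(w)/2$. The orbit $w$ is {\it present} if $w^\infty\in\Sigma_\kappa$. This
means that $F$ has a periodic orbit with that itinerary, where loops through $0^\pm$
are allowed. Thus
\begin{equation}\label{pres}
w\mbox{ is present}\iff r(w)\ge R:=1-\kappa/2 .
\end{equation}
The sequence $\kappa_*=1(10)^\infty$ has $R=7/12$ and $h=\log\sqrt2$. If
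$r(w)>7/12$, the blocks $11$ and $00$ alternate in $w^\infty$ at even distances, so
$w^\infty$ is built from the blocks $01$ and $10$. This gives the count stated in
the introduction.

Put $x_n=F^n(1)$. A parameter is {\it homoclinic} if $x_q=0$ for some first index
$q$. Then $\kappa=(u0)^\infty$, where $u$ has length $q$ and begins with $11$. At
every other parameter, each prefix of $\kappa$ is locally constant.

\medskip\noindent{\bf Parameters.} For $\nu<1$ put
\[
p=1/\nu,\qquad\delta=a-1=F(1),\qquad z=a^{-p},\qquad\varphi(t)=|at^\nu-1|.
\]
Then $F(z)=0$ and $|x_{n+1}|=\varphi(|x_n|)$. For $t>0$ and $t'=\varphi(t)$,
\begin{equation}\label{inv}
t=z(1\mp t')^p,\qquad
\gamma(t):=\frac1{F'(t)}=\frac{pt}{1\mp t'}=\frac{p\,t^{1-\nu}}a,
\end{equation}
with the upper signs for $t\le z$ and the lower signs for $t>z$.

Let $\beta\in(0,z)$ be the fixed point of the decreasing branch of $\varphi$. Its
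itinerary under $F$ is $(10)^\infty$. We have
\begin{equation}\label{beta}
\mu:=-\varphi'(\beta)=\frac{1-\beta}{p\beta},\qquad
\frac{d\beta}{d\log a}=-\frac{1-\beta}{1+\mu}.
\end{equation}
The {\it flip} $\mu=1$ occurs when $\beta=1/(p+1)$, that is, at
\[
z_f=(p+1)^{p-1}p^{-p},\qquad a_f=z_f^{-\nu}\in(1,2).
\]
Let $G$ be the second iterate of the decreasing branch. With $s=\varphi(t)$,
\begin{equation}\label{G}
G'(t)=a^2\nu^2\big(zs(1-s)^p\big)^{\nu-1}\ge(a/a_f)^{p+1},
\end{equation}
with equality only at $s=1/(p+1)$. For $a\ge a_f$ the map $G$ therefore lengthens
every interval, and $\beta$ is the only point with itinerary $(10)^\infty$.

The difference $\delta-\beta$ increases with $a$ and vanishes at a unique
$a_0\in(1,2)$. Hence
\begin{equation}\label{side}
\kappa\le\kappa_*\mbox{ for }a\le a_0,\qquad\kappa\ge\kappa_*\mbox{ for }a\ge a_0,
\end{equation}
and these inequalities are strict when $a\ge a_f$ and $a\ne a_0$.

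Finally, $\delta>\beta$ is equivalent to $z(1+\beta)^p<1$. At $a=a_f$ this reads
\[
p\log(1+2/p)-\log(1+p)<0 .
\]
The left side has derivative $\log(1+2/p)-\frac2{p+2}-\frac1{p+1}$. This is negative
for $p>1$, by the trapezoid bound for $\int_p^{p+2}dx/x$ with unit steps. The left
side is positive at $p=4$ and equals $1.6289\ldots-1.6292\ldots$ at $p=4.1$. So it
has a single root $p_*=1/\nu_*\in(4,4.1)$, and
\begin{equation}\label{thr}
a_0-a_f\mbox{ has the sign of }\nu-\nu_* .
\end{equation}

\section{$L$-Order ($\nu_*\le\nu<1$)}

\begin{theorem}\label{A}
Let $\nu_*\le\nu<1$.
\begin{enumerate}
\item[(a)] At every homoclinic parameter $a>a_0$ one has $\partial x_q/\partial a>0$.
\item[(b)] $R\ge7/12$ and $h\le\log\sqrt2$ on $(1,a_0]$. On $[a_0,2]$ the kneading
sequence and the entropy are nondecreasing, and $R$ passes monotonically from $7/12$
to $1/2$. Each orbit with $r(w)<7/12$ is absent for $a<a_w$ and present for $a>a_w$,
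for some $a_w$. If $r(w')<r(w)<7/12$, then $a_w\le a_{w'}$.
\item[(c)] If $\nu>\nu_*$, there are orbits with $r$ arbitrarily close above $7/12$
that are destroyed as $a$ increases.
\end{enumerate}
\end{theorem}

Part (a) is proved in section 4. Part (c) is non-monotonicity of the kind reported
in \cite{G,MS1,MS2}; it is included to show that $7/12$ is optimal.

\begin{proof}[Proof of (b)]
Let $a'>a_0$ be homoclinic, with $\kappa(a')=(u0)^\infty$. By (a), $\kappa$ begins
with $u1$ just to the right of $a'$ and with $u0$ just to the left. An admissible
sequence that begins with $u0$ is at most $(u0)^\infty$. So $\kappa\le\kappa(a')$ on
the left and $\kappa>\kappa(a')$ on the right.

At all other parameters the prefixes of $\kappa$ are locally constant. Every prefix
is thus locally nondecreasing at each point of $(a_0,2]$, and hence nondecreasing.
The rest follows from (\ref{pres}), (\ref{side}) and $\kappa(2)=1^\infty$.
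\end{proof}

\begin{proof}[Proof of (c)]
For small $\delta$,
\[
G(\delta)=1-a(1-a\delta^\nu)^\nu\ge-\delta+a^2\nu\delta^\nu>\delta .
\]
Then $G$ maps $[\delta,\beta]$ into itself, so $\kappa=\kappa_*$ for $a$ near $1$.
By (\ref{side}) and (\ref{thr}), $\kappa<\kappa_*$ for $a\in(a_f,a_0)$. The words
$w=11(01)^m00(10)^m$ satisfy $M(w)=w^\infty\uparrow\kappa_*$. For large $m$ they are
present near $a=1$ and absent at a given $a\in(a_f,a_0)$.
\end{proof}

\section{Transversality}

In this section $1<p\le p_*$ and $a\in(a_0,2]$ is homoclinic. Then $F(t)<t$ on
$(0,1]$, since otherwise every $x_n$ would be positive. Put
\[
\tau=\log(z_f/z),\qquad\theta=\frac1{p-1},\qquad\rho(t)=\frac{pt}{1+t}.
\]
Note that $\rho(t)\le1$ if and only if $t\le\theta$.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(i)] $\tau>0$, $1<\mu\le e^\tau$ and $p(\delta-\beta)\le\frac32a\tau$.
\item[(ii)] $z<1/\sqrt2$.
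\item[(iii)] If $0<t\le\min(\delta,z)$, then $t<\theta$ and $\gamma(t)\le1+t$. If
also $p\le2$, then $\gamma(t)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{thr}), $a>a_0\ge a_f$, so $\tau>0$ and $\mu>1$. The product
$\mu z=(1-\beta)^{1-p}/p$ decreases with $a$, so $\mu z\le z_f$. Beyond $a_f$,
(\ref{beta}) gives $d(\delta-\beta)/d\log a\le a+\frac12\le\frac32a$. Integrate from
$a_f$, where $\delta-\beta\le0$.

(ii) Suppose $z\ge1/\sqrt2$. Then $z(1+\beta)^p<1$ gives $p\beta<\sqrt2-1$. But then
$\beta=z(1-\beta)^p\ge z(1-p\beta)>\sqrt2-1$, a contradiction.

(iii) The number $(1+\theta)^p$ decreases with $p$ and exceeds $3.14$ at $p=4.1$.
Hence
\[
\theta(1+\theta)^p>1=z(1+\delta)^p\ge t(1+t)^p,
\]
so $t<\theta$. Since $a\ge1+t$,
\[
\gamma(t)\le\frac{pt^{1-\nu}}{1+t}\le\frac{1+(p-1)t}{1+t}.
\]
This settles $p\le3$. For $p\ge3$ the function $pt^{1-\nu}/(1+t)^2$ increases up to
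$t=\frac{p-1}{p+1}\ge\theta$. Its value at $\theta$ is
$(\theta(1+\theta)^p)^{-\nu}<1$.
\end{proof}

As in \cite{T}, the problem reduces to the sign of a sum. We have
$\partial_aF(x)=pxF'(x)/a$, and the chain rule gives
\[
\frac{\partial x_q}{\partial a}=\frac pa\,(F^q)'(1)\,\alpha(1),\qquad
\alpha(1)=\sum_{n<q}\frac{x_n}{(F^n)'(1)} .
\]
By symmetry, $\alpha(1)$ is computed on the finite set ${\cal O}=\{|x_n|:n\le q\}$
from the recursion
\begin{equation}\label{rec}
\alpha(0)=0,\qquad\alpha(t)=t\mp\gamma(t)\,\alpha(\varphi(t)),
\end{equation}
with signs as in (\ref{inv}). We must show $\alpha(1)>0$. Put
\[
K=p\,\max\{|\alpha(t)|:\ t\in{\cal O}\cap[0,\beta]\}.
\]
We first find a bound on $K$ that suffices. We then prove this bound by following a
maximizing point until it returns to $[0,\beta]$.

For $s\in(z,1]$ write $s_i=F^i(s)$. Let $k=k(s)$ be the first index with $s_k\le z$,
so that $0<s_k\le\min(\delta,z)$. Define
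\[
P(s)=\prod_{i=1}^{k-1}\rho(s_i),\qquad
H(s)=\sum_{j=1}^{k}\ \prod_{i=j}^{k-1}\frac1{\rho(s_i)},\qquad
T(s)=P(s)\big(H(s)+\rho(s_k)\big).
\]
If we put $T=1$ on $(0,z]$, then $T(s)=1+\rho(s_1)T(s_1)$. In particular $T$ is
nondecreasing.

For $s\in{\cal O}\cap(z,1]$, the recursion (\ref{rec}) gives
\[
\alpha(s)/s=P(s)\big(H(s)+Y\big),\qquad Y=p\,\alpha(s_k)/(1+s_k).
\]
Let $K'=K/(1+s_k)$ if $p\le2$, and $K'=K$ if $p>2$. If $s_k\le\beta$, then
$|Y|\le K'$. If $s_k>\beta$, one more step of (\ref{rec}) lands in $[0,\beta]$, and
Lemma \ref{elem}(iii) gives $|Y-\rho(s_k)|\le K'$. In both cases
\begin{equation}\label{run}
P(s)\big(H(s)-K'\big)\le\alpha(s)/s\le T(s)+P(s)K'.
\end{equation}
Now put
\[
K_0=H(1)\quad\mbox{if }\delta>z,\qquad
K_0=1+\frac{a(z-\beta)}{pz(\delta-\beta)}\quad\mbox{if }\delta\le z .
\]

\begin{lemma}\label{suff}
We have $K_0\ge1+\frac2p$ and $K_0\ge1+\frac{2}{3\tau(1+e^\tau)}$. If $K<K_0$, then
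$\alpha(1)>0$.
\end{lemma}

\begin{proof}
If $\delta>z$, then $H(1)\ge1+1/\rho(\delta)=1+a/(p\delta)$. So in both cases, with
$y=\max(\delta,z)$,
\[
K_0-1\ge\frac{a}{p(\delta-\beta)}\cdot\frac{y-\beta}{y}.
\]
The first bound follows from $y\ge\delta$ and $a\ge2\delta$. For the second,
$z/\beta=(1-\beta)^{-p}\ge1+1/\mu$ gives $(y-\beta)/y\ge1/(1+\mu)$. Now use Lemma
\ref{elem}(i).

Let $K<K_0$. If $\delta>z$, then (\ref{run}) at $s=1$ gives $\alpha(1)>0$.

Suppose $\delta\le z$. Put $u_i=G^i(\delta)>\beta$, and let $m$ be the first index
with $u_m\ge z$. It exists because the orbit reaches $0$. For $i<m$ we have
$\varphi(u_i)<\beta$, so
\[
\alpha(u_i)=u_i\Big(1-\frac{p\,\varphi(u_i)}{1-\varphi(u_i)}\Big)
+\frac{\alpha(u_{i+1})}{G'(u_i)}\ \ge\ \frac{\alpha(u_{i+1})}{G'(u_i)} .
\]
Since $\beta<1/(p+1)$, formula (\ref{G}) shows that $G$ is convex on $[\beta,z)$.
Hence $(G^m)'(\delta)\ge(u_m-\beta)/(\delta-\beta)$.

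Next, $\alpha(u_m)\ge-u_m(K-1)_+$. This follows from (\ref{run}) with $k=1$ when
$u_m>z$, and from $\alpha(z)=z$ otherwise. Therefore
\[
\alpha(\delta)\ge-(K-1)_+\,\frac{z(\delta-\beta)}{z-\beta}>-\frac ap,
\]
and $\alpha(1)=1+\frac pa\,\alpha(\delta)>0$.
\end{proof}

The next lemma completes the proof of Theorem \ref{A}(a).

\begin{lemma}\label{main}
$K<K_0$.
\end{lemma}

\begin{proof}
Suppose $K\ge K_0$. Choose $t\in{\cal O}\cap(0,\beta)$ with $p|\alpha(t)|=K$, and put
$s=\varphi(t)>\beta$. Thus $t=z(1-s)^p$.

\medskip\noindent{\bf Case 1: $s\le z$.} By (\ref{G}), $G(t)\le t$. Put
$\zeta=ps/(1-s)$. Two steps of (\ref{rec}) give
\[
K\le pt\,|1-\zeta|+\frac{pt\zeta}{1-G(t)}\,K,
\qquad\mbox{so}\qquad
1\le t+\frac{pt\,|1-\zeta|}{K}+pt\zeta .
\]
If $\zeta\le1$, this gives $1\le(p+1)t$, which contradicts $t<\beta<1/(p+1)$. So
$\zeta>1$. With $v=1-s$ and any $1\le K_1\le K_0$, the inequality becomes
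\[
1\le z\,v^{p-1}\Big[p^2\Big(1+\frac1{K_1}\Big)
-(p+1)\Big(p-1+\frac p{K_1}\Big)v\Big].
\]
Maximizing over $v>0$, we obtain
\begin{equation}\label{Psi}
\frac z{z_f}\ \ge\ \Psi:=(1-\varepsilon)\Big(1+\frac\varepsilon{p-1}\Big)^{p-1},
\qquad\varepsilon=\frac1{K_1+1}.
\end{equation}

First let $p\ge3/2$, and take $K_1=K_0$. Then (\ref{Psi}) gives
\[
\tau\le-\log\Psi\le\frac{\varepsilon^2}{2(1-\varepsilon)}
+\frac{\varepsilon^2}{2(p-1)}\le2\varepsilon^2 .
\]
By Lemma \ref{suff}, $\varepsilon\le p/(2p+2)<0.402$, so $\tau<1/3$. Then
$1+e^\tau<2.4$, and the other bound of Lemma \ref{suff} gives
\[
\varepsilon^{-2}\ge\Big(2+\frac1{3.6\tau}\Big)^2\ge\frac8{3.6\tau}.
\]
Thus $\tau\le0.9\,\tau$, which is impossible.

Now let $p<3/2$, and take $K_1=1+2/p$. Then (\ref{Psi}) gives
\[
z\ge\frac{p+2}{2p(p+1)}\Big(\frac{p+1}p+\frac1{2(p-1)}\Big)^{p-1}
\ge\frac{p+2}{2p(p+1)}\Big(\frac83\Big)^{p-1}.
\]
The logarithm of the last expression is convex in $p$. At $p=5/4$ its value is
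$-0.303\ldots$ and its slope is $0.044\ldots$. So $\log z>-0.32>-\frac12\log2$, which
contradicts Lemma \ref{elem}(ii).

\medskip\noindent{\bf Case 2: $s>z$.} Put $d(s)=p^2s^2(1-s)^{p-1}$ and
\[
\Lambda=p\,s\,\gamma(t)=p^2zs(1-s)^{p-1}=d(s)\,(1+s_1)^{-p}.
\]
Then $p\alpha(t)=pt-\Lambda\alpha(s)/s$. Put $g=(p/(p+1))^{p+1}$. This number
increases with $p$, so $g<1/3$ for $p\le4.1$ and $g\le8/27$ for $p\le2$. We have
$pt\le ps(1-s)^p\le g$. Hence (\ref{run}) gives
\begin{equation}\label{star}
1\le\frac{\max\{1/3,\ \Lambda T(s)\}}{K_0}+\Lambda P(s)\frac{K'}K .
\end{equation}
The maximum of $d$ is $4p^2(p-1)^{p-1}/(p+1)^{p+1}$. It decreases with $p$, since its
logarithmic derivative is $\frac2p-\log\frac{p+1}{p-1}<0$. This gives bounds $d\le D$
as follows; the last row comes from Lemma \ref{suff}.
\[
\begin{array}{|c|c|c|c|}\hline
 & 1<p\le1.2 & 1.2\le p\le2 & 2<p\le4.1\\ \hline
D & 1 & 3/4 & 16/27\\ \hline
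K_0\ge & 8/3 & 2 & 1.48\\ \hline
\end{array}
\]

\noindent{\bf Case 2a: $k(s)=1$.} Here $P(s)=1$ and $T(s)\le(1+s_1)^p$, so
$\Lambda T(s)\le D$. For $p>2$ the right side of (\ref{star}) is at most
$\frac{16}{27}(1+\frac1{1.48})<1$.

For $p\le2$, the last term of (\ref{star}) equals
\[
\frac\Lambda{1+s_1}=p^2z^{1+\nu}\big(s(1-s)^p\big)^{1-\nu}\le d(y),\qquad
y=\min(s,1/\sqrt2).
\]
The inequality holds because $z\le y$ and $s(1-s)^p$ decreases for $s\ge1/2$. Put
$\xi=-\frac12\log(1-y)$. Maximizing $d(y)$ over $p$ gives
$d(y)\le4e^{-2}(\sinh\xi/\xi)^2$. This bound increases with $y$ and equals
$0.61\ldots$ at $y=1/\sqrt2$. So the right side of (\ref{star}) is at most
$\frac38+0.62<1$.

\medskip\noindent{\bf Case 2b: $k(s)\ge2$.} Now $\delta\ge s_1>z$, so $K_0=H(1)$.
Among $x_1,\dots,x_{k(1)-1}$ there is a point $x$ with $F(x)<s_1\le x$. The sum
$H(x)$ is part of the sum $H(1)$. By monotonicity of $T$ and Lemma \ref{elem}(iii),
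\[
T(s)\le1+\rho(s_1)T(x)\le1+\rho(s_1)P(x)(K_0+1).
\]
Also $P(s)=\rho(s_1)P(s_1)$. Put
\[
Q=\max\{P(x),P(s_1)\},\qquad b=\Lambda\,\rho(s_1)\,Q .
\]
In each subcase below $b<1/3$. The maximum in (\ref{star}) then cannot be $1/3$, and
(\ref{star}) implies
\begin{equation}\label{fin}
1\le\Lambda/K_0+b\,(2+1/K_0).
\end{equation}
The maximum of $\rho(v)(1+v)^{-p}$ over $v>0$ is $g$. So $b\le Dg$ whenever $Q\le1$.

{\it Suppose $p\le2$.} Then $\rho\le1$ on $[0,1]$, so $Q\le1$. Since
$s_1>z\ge2^{-p}$, we have $(1+s_1)^p\ge1+p2^{-p}\ge3/2$. The right side of
(\ref{fin}) is at most $D\big(\frac{16}{27}+\frac{26}{27K_0}\big)<0.96$.

{\it Suppose $p>2$ and $Q\le1$.} Then $\Lambda\le D$ and $b\le D/3$. The right side
of (\ref{fin}) is less than $0.93$.

{\it Suppose $p>2$ and $Q>1$.} The factors of $Q$ are values of $\rho$ at points
below $s_1$, so $s_1>\theta$. Hence $\Lambda\le D(1+\theta)^{-p}<D/e<0.22$. It
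remains to prove $b<0.27$, for then the right side of (\ref{fin}) is less than
$0.88$.

Consider the convex function
\[
W(v)=z(1+v)^{p-1}-\frac v{1+v}.
\]
Choose $y\in\{x,s_1\}$ with $P(y)=Q$, and write $y_i=F^i(y)$ and $k=k(y)$. Then
$W(y_i)=(y_{i-1}-y_i)/(1+y_i)$ for $1\le i\le k$. Concavity of $F$ gives
\[
\gamma(y_i)\le\frac{y_{i-1}-y_i}{y_i-y_{i+1}},\qquad\mbox{that is,}\qquad
\rho(y_i)\le\frac{W(y_i)}{W(y_{i+1})}\qquad(1\le i<k).
\]
So $1<Q\le W(y_1)/W(y_k)$. Since $y_k<y_1<s_1$, convexity gives $W(y_1)\le W(s_1)$.
For $0\le v\le z$,
\[
W(v)\ge\frac{z+(pz-1)v}{1+v}\ge\min\{z,\,z\rho(z)\}=z\rho(z),
\]
because $z<\theta$ by Lemma \ref{elem}(iii). Thus $Q\le W(s_1)/(z\rho(z))$, and
\[
b\le(1+z)\,\rho(s_1)(1+s_1)^{p-1}\cdot p(s-s_1)(1-s)^{p-1}.
\]
As a function of $s$, the expression after the dot is at most
$(1-s_1)^p(1+\theta)^{1-p}$. Therefore
\[
b\le(1+\theta)^{2-p}\,p\,s_1(1+s_1)^{p-2}(1-s_1)^p .
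\]
This bound is log-concave in $s_1$. Its derivative at $\theta$ has the sign of
$p^2-6p+4<0$, so it decreases for $s_1\ge\theta$. Hence
\[
b\le(1+\theta)(1-\theta)^p=(1-\theta^2)(1-\theta)^{1/\theta}.
\]
The last expression increases with $p$ and equals $0.267\ldots$ at $p=4.1$.

Every case has led to a contradiction.
\end{proof}

\section{Breakdown of the $L$-Order ($\nu<\nu_*$)}

\begin{theorem}\label{B}
Let $0<\nu_0<\nu_*$.
\begin{enumerate}
\item[(a)] There are $\nu\in(\nu_0,\nu_*)$ and parameters $a_1<a_2<\cdots<a_f$ with
$\log\sqrt2<h(a_{2i})<h(a_{2i\pm1})$ for all $i\ge1$.
\item[(b)] For every $N$ there are an orbit with $r<7/12$ and an open interval of
indices in $(\nu_0,\nu_*)$ for which this orbit is destroyed at least $N$ times as
$a$ increases.
\end{enumerate}
\end{theorem}

The mechanism is the following. Just before the flip, the basin of $\beta$ shrinks
faster than the orbit of $1$ moves. For $\nu<\nu_*$ this happens while the entropy is
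above $\log\sqrt2$.

Call a sequence {\it marked} if it is admissible, exceeds $\kappa_*$, and ends in
$(10)^\infty$. The sequences $1(10)^m1(10)^\infty$ are marked and decrease to
$\kappa_*$.

\begin{lemma}\label{approx}
A marked sequence is a limit of marked sequences from both sides. It is also a limit
of admissible periodic sequences from below.
\end{lemma}

\begin{proof}
Write it as $\kappa=A(10)^\infty$, and take
\[
A(10)^m1(10)^\infty,\qquad A(10)^m0(10)^\infty,\qquad(A(10)^m0)^\infty .
\]
Since $\kappa$ is not periodic, its proper shifts and all shifts of $\overline\kappa$
are strictly smaller than $\kappa$. For large $m$, these inequalities persist for the
shifts that start in $A$, and so does $\kappa>\kappa_*$. The remaining shifts and
their conjugates are at most $\kappa_*$.
\end{proof}

\begin{lemma}\label{ivt}
Let $\kappa'$ be marked. The sets $\{\kappa<\kappa'\}$ and $\{\kappa>\kappa'\}$ are
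open in the parameter space $(1,2]\times(0,1]$.
\end{lemma}

\begin{proof}
Only a homoclinic parameter, with $\kappa=(u0)^\infty$, needs attention. At nearby
parameters, a close passage to the left of $0$ is followed by $u$, and a close
passage to the right is followed by $\overline u$. So all limit values of $\kappa$
lie in the interval $[(u0)^\infty,\ u1(\overline u1)^\infty]$. It suffices to show
that $\kappa'$ does not.

Suppose it does. Let $\omega$ be a shift of $\kappa'$ or $\overline{\kappa'}$ that
lies in $I=[(u0)^\infty,\kappa']$. Then $\omega$ begins with $u$. If
$\omega=u0\omega'$, then $\omega'\in I$. If $\omega=u1\omega'$, then
$\omega'\le(\overline u1)^\infty$, so $\overline{\omega'}\in I$. Starting from
$\omega=\kappa'$, we find $u$ or $\overline u$ infinitely often in $\kappa'$. This is
impossible, because $u$ begins with $11$.
\end{proof}

So a path of parameters cannot skip a marked sequence. For $\nu=1$ the entropy is
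$\log a$ \cite{MiS}, and $\kappa$ passes from $\kappa_*$ to $1^\infty$ on
$[\sqrt2,2]$. Every marked sequence occurs there. Hence the entropy is strictly
increasing on marked sequences, and exceeds $\log\sqrt2$ on them.

Write $\kappa_f(\nu)=\kappa(a_f(\nu),\nu)$.

\begin{lemma}\label{basin}
Suppose $\kappa_f(\nu_1)$ is marked, and let $a'<a_f(\nu_1)$ be close enough to
$a_f(\nu_1)$. Then $\kappa(a',\nu)=\kappa_f(\nu_1)$ for all $\nu$ near $\nu_1$.
\end{lemma}

\begin{proof}
The parameter $(a_f(\nu_1),\nu_1)$ is not homoclinic, and by section 2 we have
$|x_n|=\beta$ there for some $n$. Keep $\nu=\nu_1$ and put $a'=a_f-\epsilon$. The
points $x_0,\dots,x_n$ and $\beta$ depend smoothly on $a$. So for a constant $C$, the
point $|x_n|$ lies in the interior of $U=[\beta-C\epsilon,\beta+C\epsilon]$.

On $U$ we have $\varphi=1/(p+1)+O(\epsilon)$. The value $1/(p+1)$ is the critical
point of $s(1-s)^p$, so (\ref{G}) gives
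\[
G'=(a'/a_f)^{p+1}\big(1+O(\epsilon^2)\big)<1
\]
for small $\epsilon$. Thus $G$ maps $U$ into its interior, and $U$ and $\varphi(U)$
lie in $(0,z)$. These conditions, the inclusion $|x_n|\in{\rm int}\,U$ and the signs
of $x_0,\dots,x_n$ all persist for $\nu$ near $\nu_1$. They force the itinerary to
alternate from $x_n$ on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By (\ref{side}) and (\ref{thr}), $\kappa_f(\nu_0)>\kappa_*=\kappa_f(\nu_*)$. Choose a
marked $\kappa_1$ strictly between these two sequences. Lemma \ref{ivt} gives
$\nu_1\in(\nu_0,\nu_*)$ with $\kappa_f(\nu_1)=\kappa_1$ and $\kappa_f<\kappa_1$ on
$(\nu_1,\nu_*]$. Lemma \ref{basin} gives $a_1$ and an interval
$I_1=[\nu_1,\nu_1']\subset(\nu_0,\nu_*)$ on which $\kappa(a_1,\nu)=\kappa_1$ and
$a_1<a_f(\nu)$.

Suppose a closed interval $I_i$ has been built, with endpoints $\nu_i$ and $\nu_i'$,
such that $\kappa_f(\nu_i)=\kappa_i\ne\kappa_f(\nu_i')$. By Lemma \ref{approx}, choose
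a marked $\kappa_{i+1}$ strictly between these two sequences and as close to
$\kappa_i$ as we wish. Let $\nu_{i+1}$ be the point of $I_i$ nearest to $\nu_i$ at
which $\kappa_f=\kappa_{i+1}$. It exists by Lemma \ref{ivt}. Between $\nu_{i+1}$ and
$\nu_i$, the sequence $\kappa_f$ stays strictly on the same side of $\kappa_{i+1}$ as
$\kappa_i$.

Lemma \ref{basin} now gives $a_{i+1}>a_i$ and a short closed interval $I_{i+1}$,
extending from $\nu_{i+1}$ towards $\nu_i$, on which $\kappa(a_{i+1},\nu)=\kappa_{i+1}$
and $a_{i+1}<a_f(\nu)$. The side alternates at each step, so we can arrange
\[
\kappa_2<\kappa_4<\cdots<\kappa_3<\kappa_1 .
\]
Any $\nu\in\bigcap_iI_i$ satisfies (a).

For (b), Lemma \ref{approx} gives a word $w$ with $\kappa_{2N}<M(w)<\kappa_{2N-1}$.
For every $\nu\in I_{2N}$ it is present at $a_1,a_3,\dots,a_{2N-1}$ and absent at
$a_2,a_4,\dots,a_{2N}$.
\end{proof}

\section{$R$-Order ($U$-sequence)}

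Consider the unimodal cusp map $f(x)=1-a|x|^\nu$. Since $|f(x)|=\varphi(|x|)$, the
point $f^n(1)$ is positive exactly when $x_{n-1}$ and $x_n$ have opposite signs. So
the kneading sequence of $f$ is obtained from $\kappa$ by adding consecutive symbols
modulo $2$. This is the transformation of \cite{LR} (see also \cite{ABC}). It carries
the lexicographic order to the unimodal order, preserves entropy, and sends $\kappa_*$
to the band-merging sequence $RLR^\infty$.

Both theorems therefore apply to $f$. For $\nu_*\le\nu<1$ its kneading sequence moves
monotonically through the part of the $U$-sequence beyond $RLR^\infty$. For suitable
$\nu<\nu_*$, arbitrarily close to $\nu_*$, it reverses direction there infinitely
often.

\section{Conclusion}

The binary order of the linear model governs the creation of all orbits with $r<7/12$
in the nonlinear Lorenz map, for every saddle index in $[\nu_*,1)$. At $\nu_*$ the
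flip of the symmetric two-periodic orbit crosses the band-merging parameter, and no
longer interval of indices ending at $1$ has this property.

Two questions remain. We have not determined whether $R$ has a single turning point
in $(1,a_0)$ when $\nu>\nu_*$. Nor have we shown that the order fails for every
$\nu<\nu_*$; Theorem \ref{B} gives an open set of such indices accumulating at
$\nu_*$.

\end{document}
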